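\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathfrak A}
\newcommand{\Orb}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\edge}[1]{\mathbin{\overset{#1}{\text{---}}}}

\title[Growth of cluster algebras]{A short proof of the growth classification of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification of cluster algebras by growth rate, due to Felikson, Shapiro, Thomas and Tumarkin. One lemma about a double arrow replaces the computer calculations for the exceptional types, and one estimate on $c$-vectors covers all affine types.
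\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cluster algebra of rank $n$ is built from a seed by repeated mutation in $n$ directions~\cite{FZ1}. Its seeds, taken up to relabeling, are the vertices of an $n$-regular \emph{exchange graph}. Let $\beta(N)$ be the number of vertices at distance at most $N$ from a fixed one. The growth is \emph{polynomial of degree $d$} if $\beta(N)/N^d$ stays between two positive constants, and \emph{exponential} if $\beta(N)\ge\lambda^N$ for some $\lambda>1$ and all large $N$. Neither property depends on the chosen vertex.

Fomin and Zelevinsky~\cite{FZ2} determined when the graph is finite. Growth rates were found for surfaces by Fomin, Shapiro and Thurston~\cite{FST}, and for orbifolds by Felikson, Shapiro and Tumarkin~\cite{FeST3}. The classification was completed in~\cite{FSTT}, with the following result.

\begin{theorem}[{\cite[Theorem 1.1]{FSTT}}]\label{main}
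Let $\A$ be a skew-symmetrizable cluster algebra with connected diagram and arbitrary coefficients. Its growth is polynomial in the following cases.
\begin{enumerate}
\item The rank is $2$. The exchange graph is finite or grows linearly.
\item The type is
\begin{enumerate}
\item $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$ (finite exchange graph);
\item $\wt A_n$, $\wt B_n$, $\wt C_n$ or $\wt D_n$ (linear growth).
\end{enumerate}
\item The type is $\Gamma(n_1,n_2)$ or $\Delta(n_1,n_2)$ (quadratic growth), or $\Gamma(n_1,n_2,n_3)$ (cubic growth).
\item The type is $\wt E_6$, $\wt E_7$, $\wt E_8$, $\wt F_4$ or $\wt G_2$ (linear growth).
\end{enumerate}
In every other case the growth is exponential.
\end{theorem}

The three families in (3) are the mutation classes of a triangulated annulus with one puncture, an annulus with one orbifold point, and a pair of pants. The numbers $n_i\ge1$ count the marked points on the boundary components. Representatives are drawn in~\cite[Figure~1.1]{FSTT}.

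Most of the work in~\cite{FSTT} concerns the exceptional mutation-finite types. Nine of them grow exponentially. This is shown there by type-by-type Maple computations with $g$-vectors, which produce free groups by ping-pong, and by unfolding. The affine ones are treated with cluster categories and, again, unfolding. Barot, Geiss and Jasso~\cite{BGJ} independently proved exponential growth for the simply-laced elliptic types. Later, Greenberg and Kaufman~\cite{GK} computed the cluster modular groups of the affine and elliptic types, Ishibashi~\cite{I} found presentations for $X_6$ and $X_7$, and Reading and Stella~\cite{RS} gave a root-theoretic model of affine type. We use none of these descriptions.

The proof runs as follows. Exponential growth needs only a free \emph{semigroup}, and Lemma~\ref{key} produces one from a single inequality. Add to a double arrow $1\Rightarrow2$ the frozen row $(1,-1,0,\dots,0)$. If some sequence of mutations restores the exchange matrix and makes the first entry of the row negative, then the growth is exponential. For $X_6$, four mutations suffice. For all seven elliptic diagrams, a power of a Coxeter element does it, because an affine root system has infinitely many roots and its proper parabolic subsystems are finite.

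In affine type, the $c$-vectors of a seed have bounded length for a semidefinite form and bounded pairings for a skew-symmetric form. These two bounds leave a single integer parameter free, so the growth is linear (Section~\ref{affine}). Section~\ref{nonexc} treats mutation-infinite algebras and orbifolds; the ideas there are known, and the proofs are included for completeness. Coefficients are added in Section~\ref{coeff}.

\begin{remark}
Applying ping-pong to a piecewise linear action is the idea of~\cite{FSTT}. The transformation attached to a double arrow is a cluster Dehn twist in the sense of~\cite{I}. Our inequality is a violation of the \emph{annulus property} of Felikson and Tumarkin~\cite{FeT}, who used such violations to decide which coefficients keep a mutation class finite. The point added here is that one violation by one particular row forces exponential growth, and that it can be found without computation in the elliptic types.
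\end{remark}

\begin{remark}
Like~\cite{FSTT}, we rely on the classifications of finite type and of finite mutation type (the latter is computer-assisted), and on the description of seeds by triangulations. For the affine upper bound we also quote general facts about $c$-vectors, which rest on representation theory and on~\cite{GHKK}. These inputs are stated in Theorems~\ref{class}, \ref{flip} and~\ref{cvec}. No earlier theorem on growth of cluster algebras is used.
\end{remark}

\section{Exchange matrices and frozen rows}

\subsection{Matrices and diagrams}
Let $B=(b_{ij})$ be an integer $n\times n$ matrix with $d_ib_{ij}=-d_jb_{ji}$ for some positive integers $d_i$. Its \emph{diagram} has an arrow $i\to j$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. We write $i\Rightarrow j$ for an arrow of weight $4$, and assume that the diagram is connected. Put $[a]_+=\max(a,0)$. The mutation $\mu_k$ changes the signs of row $k$ and column $k$, and replaces every other entry by
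\begin{equation}\label{mut}
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
\end{equation}
It preserves connectedness and the numbers $d_i$. We call $B$ \emph{mutation-finite} if mutations produce only finitely many matrices from it.

Unless stated otherwise, seeds have no coefficients. Thus a labeled seed is a pair $((x_1,\dots,x_n),B)$, and $\mu_k$ replaces $x_k$ by
$$x_k'=\Bigl(\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}\Bigr)\Big/x_k .$$
A vertex of the exchange graph has at most $n!$ labelings. To prove exponential growth it is therefore enough to reach $2^k$ distinct labeled seeds with $O(k)$ mutations each, relabelings being allowed.

\subsection{Frozen rows}
A vector $X\in\R^n$, attached to $B$ as an extra row, mutates by the rule~\eqref{mut}:
\begin{equation}\label{row}
X'_k=-X_k,\qquad X'_j=X_j+[X_k]_+[b_{kj}]_+-[-X_k]_+[-b_{kj}]_+\quad(j\ne k).
\end{equation}
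A \emph{loop} is a sequence of mutations and relabelings that takes $B$ to $B$. By~\eqref{row}, a loop acts on $\R^n$ by a homeomorphism commuting with multiplication by positive numbers.

Some rows can be used to tell seeds apart. The next lemma is a tropical form of~\cite[Proposition~3.9]{FZ4}.

\begin{lemma}\label{detect}
Let $\xi$ be a linear combination of the rows of $B$. If two sequences of mutations and relabelings give the same labeled seed, then they take $\xi$ to the same row.
\end{lemma}

\begin{proof}
Write $\xi=uB$ and substitute $x_i=s^{u_i}$. Cluster variables are subtraction-free expressions, so as $s\to0^+$ each is asymptotic to a positive multiple of a power of $s$. Every labeled seed thus has a row of exponents. It suffices to check that the product $X=uB$ of this row and the exchange matrix obeys~\eqref{row}.

Put $P=\sum_iu_i[b_{ik}]_+$, $Q=\sum_iu_i[-b_{ik}]_+$ and $m=\min(P,Q)$. Then $X_k=P-Q$ and $u'_k=m-u_k$. By~\eqref{mut}, we get $(u'B')_k=-X_k$ and, for $j\ne k$,
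$$(u'B')_j=X_j+(P-m)[b_{kj}]_+-(Q-m)[-b_{kj}]_+ .$$
Since $P-m=[X_k]_+$ and $Q-m=[-X_k]_+$, this is~\eqref{row}.
\end{proof}

\section{Mutation-finite diagrams}\label{diagrams}

By an \emph{orbifold} we mean a connected compact oriented surface with marked points and orbifold points as in~\cite{FeST3}. There may be no orbifold points, so the surfaces of~\cite{FST} are included.

\begin{theorem}[{\cite[Theorem 6.1]{FeST1}, \cite[Theorem 5.13]{FeST2}, \cite[Section 4]{FeST3}}]\label{class}
For $n\ge3$, the matrix $B$ is mutation-finite if and only if its diagram comes from a triangulated orbifold or is mutation-equivalent to one of the following:
\begin{enumerate}
\item[(a)] the Dynkin diagrams $E_6$, $E_7$, $E_8$, $F_4$;
\item[(b)] the affine diagrams $\wt E_6$, $\wt E_7$, $\wt E_8$, $\wt F_4$, $\wt G_2$;
\item[(c)] the diagrams $X_6$, $X_7$;
\item[(d)] the elliptic diagrams $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, $F_4^{(*,+)}$, $F_4^{(*,*)}$, $G_2^{(*,+)}$, $G_2^{(*,*)}$.
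\end{enumerate}
\end{theorem}

The diagram $X_6$ consists of the triangles $1\Rightarrow2\to5\to1$ and $3\Rightarrow4\to5\to3$, and the arrow $5\to6$. Completing this arrow to a third triangle $6\Rightarrow7\to5\to6$ gives $X_7$.

Each elliptic diagram is obtained from an affine tree $S$ by doubling one vertex, which we call $1$. Direct the edges of $S$ at $1$ towards $1$. Add a vertex $2$, an arrow $1\Rightarrow2$, and, for every arrow $j\to1$, an arrow $2\to j$ of the same weight. For $E_k^{(1,1)}$, the tree is $\wt E_k$ and $1$ is its branch vertex. The other four trees are of type $\wt F_4$ or $\wt G_2$; here $\bullet$ marks the vertex $1$, and unmarked edges have weight $1$:
$$
\begin{array}{ll@{\qquad}ll}
F_4^{(*,+)}:&\circ\edge{}\bullet\edge{2}\circ\edge{}\circ\edge{}\circ&
G_2^{(*,+)}:&\bullet\edge{3}\circ\edge{}\circ\\[4pt]
F_4^{(*,*)}:&\circ\edge{}\circ\edge{}\bullet\edge{2}\circ\edge{}\circ&
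G_2^{(*,*)}:&\circ\edge{}\bullet\edge{3}\circ
\end{array}
$$
These are the representatives denoted by $T_{\mathbf n,\mathbf w}$ in~\cite{GK}. The edges of $S$ not meeting $1$ may be oriented arbitrarily without changing the mutation class~\cite[Proposition~9.2]{FZ2}.

\begin{theorem}[{\cite[Section 7]{FST}, \cite{FT}, \cite[Corollary 9.3]{FeST3}}]\label{flip}
Suppose that the diagram of $B$ comes from a triangulated orbifold $\Orb$. Then the exchange graph does not depend on coefficients, and is a connected component of the graph of tagged triangulations of $\Orb$ and their flips. The latter graph is connected unless $\Orb$ is closed and has exactly one puncture. In that case it has two components, distinguished by the tag at the puncture.
\end{theorem}

\section{Growth in the non-exceptional cases}\label{nonexc}

In rank $2$ the exchange graph is a cycle or a line, which gives case (1) of Theorem~\ref{main}. Case (2a) is the finite type classification~\cite{FZ2}: these are exactly the types with a finite exchange graph. From now on $n\ge3$.

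The first lemma appears in~\cite{FeST1,FSTT}. The proof uses the familiar Markov tree; compare~\cite{BBH}.

\begin{lemma}\label{infinite}
If $B$ is not mutation-finite, then the growth is exponential.
\end{lemma}

\begin{proof}
The real skew-symmetric matrix with entries $s_{ij}=b_{ij}\sqrt{d_i/d_j}$ also mutates by~\eqref{mut}. Its entries are unbounded over the mutation class, so we may assume that $p=s_{12}>2$. By connectedness we may also assume that $(s_{31},s_{32})\ne(0,0)$. We mutate only at $1,2,3$, and follow the submatrix on these indices.

Apply $\mu_1$ and interchange the labels $1$ and $2$. This operation preserves $s_{12}$ and sends $(s_{31},s_{32})$ to $(s_{32}+p[s_{31}]_+,-s_{31})$. Its iterates therefore give pairs $(z_m,-z_{m-1})$, $m\in\Z$, with
$$z_{m+1}+z_{m-1}=p[z_m]_+\ge2z_m .$$
The sequence $(z_m)$ is convex. It is not constant, since $2z=p[z]_+$ forces $z=0$. Hence it tends to $+\infty$ in at least one direction, and we reach an oriented triangle with $s_{12},s_{23},s_{31}>2$.

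Consider any oriented triangle with entries $p,q,r>2$. If $r\le\max(p,q)$, then mutation at the vertex opposite $r$ gives an oriented triangle in which $r$ is replaced by $pq-r>\max(p,q)$. At least two of the three mutations are of this kind, so there are at least $2^k$ sequences of $k$ such steps. The last step of a sequence can be read off from the position of the largest entry, and then undone. Distinct sequences therefore give distinct matrices.
\end{proof}

For orbifolds we follow the argument given for surfaces in~\cite[Section~11]{FST}. Call punctures and orbifold points \emph{special points}.

\begin{lemma}\label{orbifold}
The types in \textup{(2b)} and \textup{(3)} have the growth stated in Theorem~\ref{main}. Every other cluster algebra from an orbifold is of finite type or grows exponentially.
\end{lemma}

\begin{proof}
Let $G$ be the mapping class group of $\Orb$ fixing the boundary and the special points pointwise. By Theorem~\ref{flip}, it acts on the exchange graph. There are finitely many orbits of vertices, since there are finitely many ways to glue the triangles and assign the tags. Stabilizers are finite, since a mapping class fixing every oriented arc of a triangulation is trivial~\cite[Section~2.3]{FM}. By the \v Svarc--Milnor lemma~\cite[Theorem~8.2]{FM}, the group $G$ is finitely generated and has the same growth as the graph.

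Suppose that $\Orb$ has positive genus, or at least four boundary components and special points in total. Then it contains two simple closed curves with intersection number at least $2$. Their Dehn twists generate a free group of rank two~\cite[Theorem~3.14]{FM}, so the growth is exponential.

Otherwise $G$ is generated by the twists along the boundary~\cite[Section~3.6]{FM}. The possibilities, with the types they give~\cite{FST,FeST3}, are as follows.
$$
\begin{array}{l|c|l}
\Orb&G&\text{type}\\ \hline
\text{closed sphere, or disk with at most one special point}&1&\text{finite}\\
\text{annulus without special points}&\Z&\wt A\\
\text{disk with two special points}&\Z&\wt B,\ \wt C,\ \wt D\\
\text{annulus with one puncture}&\Z^2&\Gamma(n_1,n_2)\\
\text{annulus with one orbifold point}&\Z^2&\Delta(n_1,n_2)\\
\text{pair of pants}&\Z^3&\Gamma(n_1,n_2,n_3)
\end{array}
$$
Every type in (2b) and (3) occurs in the table, and $\Z^d$ has growth of degree $d$.
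\end{proof}

\section{Exceptional types of exponential growth}\label{exp}

The goal of this section is the following statement.

\begin{theorem}\label{nine}
The cluster algebras in parts \textup{(c)} and \textup{(d)} of Theorem~\ref{class} grow exponentially.
\end{theorem}

\subsection{Ping-pong with one double arrow}
Assume that
\begin{equation}\label{pair}
b_{12}=-b_{21}=2,\qquad b_{2j}=-b_{1j}\ge0\quad\text{for all }j\ge3,
\end{equation}
and put $\xi=(1,-1,0,\dots,0)$. The first two rows of $B$ add up to $-2\xi$, so Lemma~\ref{detect} applies to $\xi$.

\begin{lemma}\label{key}
Suppose that $B$ satisfies~\eqref{pair} and has a loop $g$ with $(g\xi)_1<0$. Then the growth is exponential.
\end{lemma}

\begin{proof}
Let $\tau$ be $\mu_1$ followed by the interchange of the labels $1$ and $2$. It is a loop: by~\eqref{mut} and~\eqref{pair}, the effect of $\mu_1$ on $B$ is exactly to interchange these two indices. By~\eqref{row},
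$$(\tau X)_1=X_2+2[X_1]_+,\qquad(\tau X)_2=-X_1,\qquad(\tau X)_j=X_j-[-X_1]_+b_{2j}\quad(j\ge3).$$
Put $h(X)=X_1+X_2$, and let $K$ be the open cone where $X_1>0$ and $h(X)>0$. On $K$ the loop $\tau$ is a shear:
\begin{equation}\label{shear}
\tau^mX=X+m\,h(X)\,\xi\qquad(X\in K,\ m\ge0).
\end{equation}

Every $X$ with $X_1<0$ is moved into $K$ by $\tau$ or by $\tau^2$. Indeed, if $X_2>0$, then $\tau X$ begins with $(X_2,-X_1)$. If $X_2\le0$, then $\tau^2X$ begins with $(-X_1,-X_2)$. Replacing $g$ by $\tau g$ or $\tau^2g$, we may thus assume that $g\xi\in K$.

For $Y\in K$ write $\overline Y=Y/h(Y)$. In the hyperplane $h=1$, choose a closed ball $W\subset K$ of positive radius centered at $\overline{g\xi}$. For $X\in W$, formula~\eqref{shear} gives
$$\tfrac1m\,g\tau^mX=g\bigl(\xi+\tfrac1mX\bigr)\longrightarrow g\xi\qquad(m\to\infty),$$
uniformly on $W$. So for all large $m$, the map $f_m(X)=\overline{g\tau^mX}$ sends $W$ into $W$.

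Suppose that $f_m(X)=f_{m'}(X')$. Since $g$ permutes the rays from the origin, the vectors $X+m\xi$ and $X'+m'\xi$ lie on the same ray. Both satisfy $h=1$, so they are equal. Hence each $f_m$ is injective. As $W$ is bounded, we can also fix large $m$ and $m'$ for which $f_m(W)$ and $f_{m'}(W)$ are disjoint.

It follows that the $2^k$ words of length $k$ in $f_m$ and $f_{m'}$ send $\overline{g\xi}$ to distinct points. The corresponding words in the loops $g\tau^m$ and $g\tau^{m'}$ then send $g\xi$ to distinct rows. By Lemma~\ref{detect}, we have reached $2^k$ distinct labeled seeds with $O(k)$ mutations each.
\end{proof}

\subsection{$X_6$ and $X_7$}

\begin{lemma}\label{X6}
Type $X_6$ has exponential growth.
\end{lemma}

\begin{proof}
The edges of weight $1$ connect all vertices, so $B$ is skew-symmetric, and~\eqref{pair} holds. Write $ij$ for a simple arrow $i\to j$. Four successive mutations give
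$$
\begin{array}{c|l}
X_6&1\Rightarrow2,\ 25,\ 51,\quad3\Rightarrow4,\ 45,\ 53,\quad56\\
\mu_5&12,\ 15,\ 23,\ 26,\ 34,\ 35,\ 41,\ 46,\ 52,\ 54,\ 65\\
\mu_3&12,\ 15,\ 24,\ 26,\ 32,\ 41,\ 43,\ 46,\ 53,\ 54,\ 65\\
\mu_4&2\Rightarrow6,\ 64,\ 42,\quad5\Rightarrow3,\ 34,\ 45,\quad14\\
\mu_1&2\Rightarrow6,\ 64,\ 42,\quad5\Rightarrow3,\ 34,\ 45,\quad41.
\end{array}
$$
Renaming $2,6,5,3,4,1$ as $1,2,3,4,5,6$ completes a loop $g$. The first three mutations occur at zero entries of $\xi$, so they do not change it. The last one does not change $\xi_2$, since $1$ and $2$ are no longer adjacent. Thus $(g\xi)_1=\xi_2=-1$, and Lemma~\ref{key} applies.
\end{proof}

\begin{corollary}\label{X7}
Type $X_7$ has exponential growth.
\end{corollary}

\begin{proof}
Never mutate at $7$. Setting $x_7=1$ turns the resulting seeds into the corresponding seeds of $X_6$, so there are at least as many of them.
\end{proof}

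\subsection{The elliptic types}
The recursion in the next proof is a tropical form of the bipartite belt of~\cite{FZ4}.

\begin{lemma}\label{elliptic}
All seven elliptic types have exponential growth.
\end{lemma}

\begin{proof}
Let $B$ be any matrix with one of the elliptic diagrams of Section~\ref{diagrams}. We first check~\eqref{pair}. The arrow $1\Rightarrow2$ gives $d_1/d_2\in\{1,4^{\pm1}\}$. Some vertex is joined to both $1$ and $2$ by edges of weight $1$, or by edges of weight $3$, which gives $d_1/d_2\in\{1,9^{\pm1}\}$. Hence $d_1=d_2$. Since $b_{ij}^2=|b_{ij}b_{ji}|\,d_j/d_i$, condition~\eqref{pair} follows.

Orient the affine tree $S$ so that each of its vertices is a sink or a source in $S$. Let $S_0\ni1$ be the set of sinks and $S_1$ the set of sources, and read the index of $S_t$ modulo $2$. Put $M=(|b_{ij}|)_{i,j\in S}$. Then $2I-M$ is an affine Cartan matrix, so $M\delta=2\delta$ for some positive column $\delta$. With $e_j$ the standard basis of $\R^S$, define rows
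$$v_{-1}=0,\qquad v_0=e_1,\qquad v_{t+1}=v_tM-v_{t-1}.$$
The row $v_t$ is supported on $S_t$. By induction, $v_t\delta=(t+1)\delta_1$.

\emph{We claim that $v_t\ge0$ for all $t$, and that $(v_t)_1>0$ for all large even $t$.} Consider the affine root system with simple roots $e_j$, whose $j$th simple reflection replaces the coordinate $u_j$ of a row $u$ by $(uM)_j-u_j$. The reflections at the vertices of $S_{t+1}$ take $v_{t-1}+v_t$ to $v_t+v_{t+1}$. So all the rows $v_{t-1}+v_t$, $t\ge0$, are real roots. Their products with $\delta$ are $(2t+1)\delta_1$, so they are distinct positive roots. The two summands have disjoint supports, whence $v_t\ge0$. Only finitely many roots have zero coordinate at $1$, because every proper subdiagram of $S$ is of finite type~\cite[Chapters~4--5]{Kac}. This proves the claim.

Now mutate alternately at all vertices of $S_1$ and at all vertices of $S_0$, starting with $S_1$. The vertex $2$ is never mutated, so it affects neither $S$ nor the restriction $X|_S$ of a frozen row. Every mutation is at a source $k$ of $S$, and changes $S$ only by reversing the arrows at $k$. If $X_k\ge0$, then by~\eqref{row} it negates $X_k$ and adds $X_k|b_{kj}|$ to $X_j$ for the other $j\in S$.

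Start with $X=\xi$, so that $X|_S=v_0-v_{-1}$. The first step leaves $X$ unchanged and makes $S_0$ the set of sources. Whenever $S_t$ is the set of sources and $X|_S=v_t-v_{t-1}$, the inequality $v_t\ge0$ shows that the next step gives
$$X|_S=-v_t+(v_tM-v_{t-1})=v_{t+1}-v_t .$$
Let $\nu$ be the sequence of mutations at $S_1$ and then at $S_0$. After $\nu^k$ we have $X|_S=v_{2k-1}-v_{2k-2}$, and therefore
$$X_1=-(v_{2k-2})_1<0\qquad\text{for all large }k.$$
Finally, $\nu$ permutes the finite set of matrices obtainable from $B$ by mutations. So $\nu^k$ is a loop for infinitely many $k$, and Lemma~\ref{key} applies.
\end{proof}

Lemmas~\ref{X6} and~\ref{elliptic} and Corollary~\ref{X7} prove Theorem~\ref{nine}.

\section{Growth in affine type}\label{affine}

Let $B$ have an acyclic diagram, and put $D=\operatorname{diag}(d_i)$. Let $A$ be the Cartan matrix with $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ for $i\ne j$. Principal coefficients are obtained by attaching to $B$ the rows of the identity matrix. After a sequence of mutations, the columns $c_1,\dots,c_n$ of the attached block are the \emph{$c$-vectors} of the resulting seed. We need the following facts, which hold for every acyclic $B$.

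\begin{theorem}\label{cvec}
Consider a labeled seed with principal coefficients, exchange matrix $B'$ and $c$-vectors $c_1,\dots,c_n$.
\begin{enumerate}
\item[(i)] The $c_i$ are real roots of the root system of $A$ \textup{\cite[Theorem~1.4]{ST}}.
\item[(ii)] They form a basis of $\Z^n$, and $c_i^TDBc_j=d_ib'_{ij}$ \textup{\cite{NZ}}.
\item[(iii)] They determine the labeled seed \textup{\cite[Theorem~2.5]{CHL}}.
\end{enumerate}
\end{theorem}

By (i), the entries of $c_k$ have a common sign $\varepsilon$. Hence, by~\eqref{row}, the mutation $\mu_k$ acts by
\begin{equation}\label{cmut}
c_k\mapsto-c_k,\qquad c_j\mapsto c_j+[\varepsilon b'_{kj}]_+c_k\quad(j\ne k).
\end{equation}

\begin{theorem}\label{linear}
A cluster algebra of affine type has linear growth, both with principal coefficients and without coefficients.
\end{theorem}

\begin{proof}
The exchange graph is connected and, by~\cite{FZ2}, infinite. So $\beta(N)>N$. For the upper bound it suffices to treat principal coefficients, since setting them equal to $1$ can only identify seeds.

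Take $B$ acyclic with $A$ affine. It is mutation-finite by Theorem~\ref{class}. Below, $O(1)$ stands for a number or vector bounded in terms of $B$ alone. The form $x^TDAy$ is positive semidefinite, and its radical is spanned by a positive integer vector $\delta$. Put
$$\omega(x,y)=x^TDBy,\qquad\partial(x)=\omega(\delta,x),\qquad T(x)=x+\partial(x)\delta .$$
The form $\omega$ is skew-symmetric, so $\partial(\delta)=0$ and $T^m(x)=x+m\partial(x)\delta$. The linear function $\partial$, a multiple of the classical defect, is integral on $\Z^n$. It is nonzero, since $\partial(e_i)=\sum_j\delta_jd_jb_{ji}<0$ for a source $i$.

\emph{We claim that for each seed there is an integer $m$ such that}
\begin{equation}\label{height}
T^{-m}c_i=O(1)\qquad\text{for all }i.
\end{equation}
Write $c_i=r_i+h_i\delta$, with $r_i$ in a fixed complement of $\R\delta$. The form $x^TDAy$ is positive definite on this complement, and real roots have bounded length. Hence $r_i=O(1)$ and $\partial(c_i)=\partial(r_i)=O(1)$. By (ii) and mutation-finiteness,
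$$h_i\partial(c_j)-h_j\partial(c_i)=\omega(c_i,c_j)-\omega(r_i,r_j)=O(1).$$
The $c$-vectors form a basis, so $|\partial(c_j)|\ge1$ for some $j$. Let $m$ be an integer nearest to $h_j/\partial(c_j)$. Then $h_i=m\partial(c_i)+O(1)$ for all $i$, which is~\eqref{height}.

Fix such an $m$ for each seed. Consider an adjacent seed, with $c$-vectors $c'_i$ and integer $m'$. By~\eqref{cmut}, the $c'_i$ are linear combinations of the $c_j$ with bounded coefficients, so $T^{-m}c'_i=O(1)$. Subtracting $T^{-m'}c'_i=O(1)$ gives $(m'-m)\partial(c'_i)\delta=O(1)$. Choosing $i$ with $\partial(c'_i)\ne0$, we get $m'-m=O(1)$.

Thus $m$ takes $O(N)$ values on the seeds reached by at most $N$ mutations. For each value, \eqref{height} leaves a bounded number of choices for the integer vectors $c_1,\dots,c_n$. By (iii), there are $O(N)$ such seeds.
\end{proof}

This settles Theorem~\ref{main} without coefficients. For $n\ge3$, Lemma~\ref{infinite} reduces it to the list in Theorem~\ref{class}. Orbifolds are covered by Lemma~\ref{orbifold}, part (a) by the finite type classification, part (b) by Theorem~\ref{linear}, and parts (c) and (d) by Theorem~\ref{nine}.

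\section{Coefficients}\label{coeff}

Let $\beta_0$, $\beta$ and $\beta_{\rm pr}$ be the growth functions for the same initial matrix with trivial, arbitrary and principal coefficients. The exchange graph for any coefficients covers the coefficient-free one, and is covered by the one for principal coefficients~\cite[Section~4 and Theorem~4.6]{FZ4}. Hence
$$\beta_0(N)\le\beta(N)\le\beta_{\rm pr}(N).$$
All lower bounds therefore carry over, and the upper bounds need only be checked for principal coefficients. In case (1) the graph is still a cycle or a line. In case (2a) it is finite by~\cite{FZ2}. In cases (2b) and (3) it does not depend on coefficients, by Theorem~\ref{flip}. Case (4) is Theorem~\ref{linear}.

The same inequalities hold if one counts clusters instead of seeds, because a coefficient-free seed is determined by its cluster~\cite{GSV}. Theorem~\ref{main} is proved. \qed

\end{document}
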